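\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\times}

\begin{document}

\title[Fake $S^2\x S^2$'s are aspherical by doubling]
{Two families of fake $S^2\x S^2$'s\\ are aspherical by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baykur recently proved that the homology $S^2\x S^2$'s of
Fintushel--Park--Stern and of Akhmedov--Park are aspherical. We give a short
proof that uses no group presentations. Its main step is that a $4$--manifold
split along $S^1\x\Sigma_2$ is aspherical as soon as the doubles of its two
halves are. The proof applies to all surgeries of nonzero multiplicity on the
same tori.
\end{abstract}

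\maketitle

\section{Introduction}

Torus surgery is a principal source of small exotic $4$--manifolds, and it has
supplied two well-known families of candidates for an exotic $S^2\x S^2$.
Fintushel, Park and Stern~\cite{FPS} surger eight Lagrangian tori in
$\Sigma_2\x\Sigma_2$, while Akhmedov and Park~\cite{AP} surger six in a
$\Sigma_2$--bundle over $\Sigma_2$. Letting one of the surgeries have
multiplicity $m\ge1$ gives manifolds $F_m$ and $M^1_m$, respectively, which
share the homology and the intersection form of $S^2\x S^2$. Baykur ruled out
all of these candidates:

\begin{thm}[{\cite[Theorem~1]{Fake}}]\label{thm:families}
For every $m\ge1$, the manifolds $F_m$ and $M^1_m$ are aspherical. Hence they
are not homeomorphic to $S^2\x S^2$.
\end{thm}

The proof in~\cite{Fake}, modeled on work of Edmonds~\cite{Edmonds}, cuts the
manifolds into pieces with corners and reassembles them by Whitehead's gluing
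theorem. Most of the effort goes into showing that the boundary of each partial
assembly is $\pi_1$-injective. This requires the intersection of the two face
subgroups of each product piece, a presentation derived from Kirk's
calculations~\cite{Kirk} when $m>1$, and a separate criterion on paths for the
Akhmedov--Park model; see~\cite[Lemmas~4--6]{Fake}. The later applications
in~\cite{Knots,Small} rest on the analysis in~\cite{Fake}.

The purpose of this note is to prove Theorem~\ref{thm:families} without any of
these calculations. The argument never looks at the direction of a surgery, and
it does not distinguish $m=1$ from $m>1$. It therefore gives more:

\begin{thm}\label{thm:general}
Perform surgeries of arbitrary nonzero multiplicities, relative to the
Lagrangian framings, on the eight tori of~\cite{FPS} or on the six tori
of~\cite{AP}. The resulting manifold is aspherical.
\end{thm}

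The idea is to read off boundary injectivity from the asphericity of a
\emph{closed} manifold. If a $4$--manifold bounded by $S^1\x\Sigma_2$ has an
aspherical double, then its boundary is $\pi_1$-injective
(Lemma~\ref{lem:double}). So we may cut along $S^1\x\Sigma_2$ and replace each
half by its double. After at most two such steps, all the surgery tori lie in
one closed $\pi_1$-injective hypersurface, and there a deformation retraction
shows that surgery preserves asphericity (Lemma~\ref{lem:surgery}). Beyond
elementary topology, the only input is Whitehead's theorem.

The hypersurfaces along which we cut the two models are those chosen
in~\cite{Fake}. The homological step in Lemma~\ref{lem:double} is the case of a
single mirror in Davis' asphericity criterion for spaces built by
reflections~\cite{Davis83,Davis12}. For multiplicity one,
Lemma~\ref{lem:surgery} follows from the description of Luttinger surgery as a
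regluing~\cite{ADK}, which is also used in~\cite{Fake}. In general it is the
analogue of a familiar fact about Dehn surgery on a curve in an incompressible
surface; compare~\cite{ST}. We prove both lemmas from scratch in
Section~\ref{sec:doubles}, apply them to the two families in
Section~\ref{sec:families}, and close with two remarks in
Section~\ref{sec:remarks}.

\subsection*{Conventions}
Manifolds are smooth and orientable, and $\Sigma_g$ is the closed surface of
genus $g$. The double of $A$ along its boundary is $DA$. For disconnected
spaces, \emph{aspherical} and \emph{$\pi_1$-injective} are meant componentwise.
A \emph{block} is a compact aspherical manifold whose boundary is aspherical
and $\pi_1$-injective. A circle in a surface is \emph{essential} if it is
embedded and not nullhomotopic.

A push-off of a torus $T$ in a $4$--manifold determines a framing, and with it
a splitting $H_1(\partial\nu T)=\Z\mu\oplus H_1(T)$, where $\mu$ is the
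meridian. The surgery of \emph{slope} $m\mu+\lambda$, a primitive class with
$\lambda\in H_1(T)$, replaces $\nu T$ by a copy of $T^2\x D^2$ in which this
class bounds a disk. Its \emph{multiplicity} is $|m|$.

A \emph{product torus} in a product of surfaces is a product $\alpha\x\beta$ of
essential circles. We frame it by pushing $\beta$ to a parallel circle; pushing
$\alpha$ gives the same framing. In a quotient by a free diagonal action, a
product torus is a torus whose preimage is a union of product tori, and we
choose the push-offs equivariantly. These push-offs are Lagrangian for a product
symplectic form, so this is the Lagrangian framing used in~\cite{FPS,AP}.

\section{Aspherical doubles and torus surgery}\label{sec:doubles}

We need Whitehead's theorem~\cite{Whitehead} in the version below, for which
see~\cite[Theorem~1B.11]{Hatcher}.

\begin{thm}[Whitehead]\label{thm:whitehead}
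Let a finite complex be the union of subcomplexes $A$ and $B$. Suppose that
$A$, $B$ and $A\cap B$ are aspherical, and that $A\cap B$ is $\pi_1$-injective
in both $A$ and $B$. Then $A\cup B$ is aspherical, and $A$ and $B$ are
$\pi_1$-injective in it.
\end{thm}

In particular, two blocks glued along their boundaries form an aspherical
manifold. Our first lemma recognizes a block from its double.

\begin{lem}\label{lem:double}
Let $Z=A\cup B$ be a closed connected $4$--manifold, split along
$\partial A=\partial B\cong S^1\x\Sigma_2$. If $DA$ and $DB$ are aspherical,
then $A$ and $B$ are blocks, and $Z$ is aspherical.
\end{lem}

\begin{proof}
It suffices to show that $A$ is a block. Folding retracts $DA$ onto $A$, so the
inclusion $A\subset DA$ is injective on all homotopy groups. Thus $A$ is
aspherical. Moreover, in the contractible universal cover $U$ of $DA$, the
preimages $U_+,U_-$ of the two halves have simply connected components. The
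Mayer--Vietoris sequence
\[
0=H_2(U)\longrightarrow H_1(U_+\cap U_-)\longrightarrow
H_1(U_+)\oplus H_1(U_-)=0
\]
gives $H_1(U_+\cap U_-)=0$. Each component of $U_+\cap U_-$ is a cover of
$\partial A$ with fundamental group $K=\ker(\pi_1(\partial A)\to\pi_1(DA))$.
Hence $K$ is a perfect subgroup of $\Z\x\pi_1(\Sigma_2)$. Every subgroup of
$\pi_1(\Sigma_2)$ is free or is the group of a closed orientable surface, so
the only perfect one is trivial. Therefore $K\subset\Z$, and $K=1$.
\end{proof}

The second lemma will show that the doubles we meet are aspherical.

\begin{lem}\label{lem:surgery}
Let $Y$ be a closed two-sided hypersurface in a closed $4$--manifold $X$, such
that $X$ cut along $Y$ is a block. Let $T\subset Y$ be a disjoint union of tori
which are $\pi_1$-injective in $Y$, framed by their push-offs in $Y$. Then
surgeries of nonzero multiplicities on the components of $T$ give an aspherical
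manifold.
\end{lem}

\begin{proof}
Put $I=J=[-1,1]$ and use collars to write
\[
X=X_0\cup(Y\x I),\qquad Y=Y_0\cup(T\x J).
\]
Here $X_0$ is a block, so $Y$ is aspherical. Take $\nu T=T\x J\x I$; this
product structure gives the stated framing. The surgeries leave $X_0$ alone and
replace $Y\x I$ by
\[
N=(Y_0\x I)\cup V,
\]
where $V$ is a disjoint union of copies of $T^2\x D^2$ with
$\partial V=T\x\partial(J\x I)$. We have $\partial N=Y\x\{\pm1\}$, and it is
enough to show that $N$ is a block.

Fix $e=\pm1$. The product $Y_0\x I$ deformation retracts onto
$(Y_0\x\{e\})\cup(\partial Y_0\x I)$, and it meets $V$ exactly in
$\partial Y_0\x I$. Hence $N$ deformation retracts onto
\[
(Y\x\{e\})\cup V,\qquad\text{where}\quad (Y\x\{e\})\cap V=T\x J\x\{e\}.
\]
This intersection is $\pi_1$-injective in $Y\x\{e\}$ by assumption. It is also
$\pi_1$-injective in $V$. Indeed, for a component $T_i$ with slope
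$m\mu+\lambda$, the kernel of the map from $\Z\mu\oplus H_1(T_i)$ to the
fundamental group of the new $T^2\x D^2$ is generated by $m\mu+\lambda$, and so
meets $H_1(T_i)$ trivially because $m\ne0$. By Theorem~\ref{thm:whitehead}, $N$
is aspherical and $Y\x\{e\}$ is $\pi_1$-injective in it. This holds for both
values of $e$.
\end{proof}

\begin{cor}\label{cor:product}
Let a finite group $G$ act on closed connected surfaces $S$ and $S'$ of positive
genus, preserving orientations and freely on $S'$. Let $\Gamma\subset S$ be an
invariant union of disjoint essential circles on which $G$ acts freely. Then
surgeries of nonzero multiplicities on disjoint product tori contained in
$(\Gamma\x S')/G$ turn $(S\x S')/G$ into an aspherical manifold.
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:surgery} to $Y=(\Gamma\x S')/G$. An element of $G$
preserving a circle of $\Gamma$ preserves its orientation, by freeness, and
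hence its sides. So $Y$ is two-sided. The product framing is given by push-offs
in $Y$. Cutting $S$ along $\Gamma$ produces no disks, so $S\x S'$ cut along
$\Gamma\x S'$ is a block. Also, a product torus $\alpha\x\beta$ is
$\pi_1$-injective in $\alpha\x S'$. Both properties pass to the quotient by
$G$, since higher homotopy groups are unchanged by coverings and nullhomotopic
loops lift to nullhomotopic loops.
\end{proof}

\section{The two families}\label{sec:families}

We now prove Theorem~\ref{thm:general}. Throughout, every surgery has nonzero
multiplicity. The double of a surgered manifold is obtained from the double of
the original one by the given surgeries together with their mirror images. In
our models the reflection takes place in one surface factor. It thus preserves
product tori, their framings and the multiplicities. Essential circles stay
essential, since a double retracts onto each half.

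\subsection{The Fintushel--Park--Stern family}\label{sec:fps}

The model is $P\x Q$, where $P,Q\cong\Sigma_2$. Split the factors along
separating circles into one-holed tori, $P=P_1\cup P_2$ and $Q=Q_1\cup Q_2$, so
that the standard curves $a_i,b_i$ lie in $P_i$ and $c_j,d_j$ lie in $Q_j$.
With primes denoting parallel copies, the eight disjoint tori of~\cite{FPS} lie
in the interiors of the four products $P_i\x Q_j$ as follows:
\begin{equation}\label{eq:fps}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & Q_1 & Q_2\\ \hline
P_1 & a_1'\x c_1',\quad b_1'\x c_1'' & a_1'\x c_2',\quad a_1''\x d_2'\\
P_2 & a_2'\x c_1',\quad a_2''\x d_1' & a_2'\x c_2',\quad b_2'\x c_2''
\end{array}
\end{equation}
For $F_m$, the surgery on $a_1''\x d_2'$ has multiplicity $m$ and the other
seven have multiplicity one. All we use from~\eqref{eq:fps} is that each entry
consists of two disjoint product tori.

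\begin{lem}\label{lem:half}
Let $E$ be obtained from $P\x Q_j$ by surgeries on two disjoint product tori in
the interior of $P_1\x Q_j$ and two in the interior of $P_2\x Q_j$. Then $DE$
is aspherical.
\end{lem}

\begin{proof}
The manifold $DE$ is obtained by surgery from $P\x DQ_j$. The hypersurface
$\partial P_1\x DQ_j\cong S^1\x\Sigma_2$ misses all the tori, and splits $DE$
into halves $A_1,A_2$. By Lemma~\ref{lem:double}, it suffices to show that each
$DA_i$ is aspherical.

Let $\alpha_1\x\beta_1$ and $\alpha_2\x\beta_2$ be the two tori in $P_i\x Q_j$.
They are disjoint, so $\alpha_1\cap\alpha_2=\emptyset$ or
$\beta_1\cap\beta_2=\emptyset$. Now $DA_i$ is obtained from $DP_i\x DQ_j$ by
surgeries on these tori and their images under the reflections of the two
factors. If $\alpha_1\cap\alpha_2=\emptyset$, then $\alpha_1,\alpha_2$ and
their mirror images form a union $\Gamma\subset DP_i$ of disjoint essential
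circles, and all eight tori lie in $\Gamma\x DQ_j$. So
Corollary~\ref{cor:product} applies, with $G$ trivial. If
$\beta_1\cap\beta_2=\emptyset$, it applies with the factors exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} for the FPS tori]
The hypersurface $P\x\partial Q_1$ splits the surgered manifold into two halves,
one for each column of~\eqref{eq:fps}. Their doubles are aspherical by
Lemma~\ref{lem:half}, and Lemma~\ref{lem:double} finishes the proof.
\end{proof}

\subsection{The Akhmedov--Park family}\label{sec:ap}

We recall the construction from~\cite[Sections~2 and~3]{AP}. Let $\tau$ be the
orientation preserving involution of $P$ which exchanges its two handles and
has two fixed points. Let $\sigma$ be the free orientation preserving involution
of $\Sigma_3$ which exchanges the two outer handles and preserves the middle
one. The model is the $P$--bundle
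\[
X=(P\x\Sigma_3)/\langle(\tau,\sigma)\rangle\longrightarrow
Q=\Sigma_3/\langle\sigma\rangle .
\]
Write $Q=Q_1\cup Q_2$, where $Q_1$ is the image of the outer handles and $Q_2$
is the image of the middle one, a two-holed torus $\widetilde Q_2$. Over $Q_1$
the bundle is $P\x Q_1$, and four of the six tori lie there. They are the four
tori in the first column of~\eqref{eq:fps}. The other two lie over $Q_2$, and
their preimages in $P\x\widetilde Q_2$ are
\begin{equation}\label{eq:ap}
(b_1''\x d_2')\cup\bigl(\tau(b_1'')\x\sigma(d_2')\bigr)
\qquad\text{and}\qquad \zeta\x c .
\end{equation}
Here $\zeta\subset P$ is the circle denoted $\tilde b_1\tilde b_2$
in~\cite{AP}; it is $\tau$-invariant and contains no fixed point. The circle
$c\subset\widetilde Q_2$ is the union of the arc $\tilde c_2'$ of~\cite{AP} with
its image under $\sigma$, and it crosses $d_2'$ once. All the circles
in~\eqref{eq:ap} are nonseparating. For $M^1_m$, the surgery on $a_1'\x c_1'$
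has multiplicity $m$ and the other five have multiplicity one.

\begin{proof}[Proof of Theorem~\ref{thm:general} for the AP tori]
The hypersurface $P\x\partial Q_1$ splits the surgered manifold into halves
$E_1,E_2$, coming from the parts of $X$ over $Q_1,Q_2$. The double $DE_1$ is
aspherical by Lemma~\ref{lem:half}.

The double $DE_2$ is obtained from $(P\x D\widetilde Q_2)/\Z_2$ by surgeries on
the two product tori given by~\eqref{eq:ap} and on their mirror images. These
four tori lie in $(\Gamma\x D\widetilde Q_2)/\Z_2$, where
\[
\Gamma=b_1''\cup\tau(b_1'')\cup\zeta .
\]
The three circles of $\Gamma$ are disjoint, as pictured
in~\cite[Figure~4]{Fake}. Indeed, the first two lie in different handles. The
circle $\zeta$ misses $b_1''$ because the tori in~\eqref{eq:ap} are disjoint
while $c$ meets $d_2'$, and it then misses $\tau(b_1'')$ by invariance. As
$\tau$ acts freely on $\Gamma$, Corollary~\ref{cor:product} shows that $DE_2$ is
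aspherical. Lemma~\ref{lem:double} again finishes the proof.
\end{proof}

The surgeries defining $F_m$ and $M^1_m$ have multiplicities $1$ and $m\ge1$, so
these manifolds are aspherical. Since $\pi_2(S^2\x S^2)\ne0$,
Theorem~\ref{thm:families} follows.

\section{Final remarks}\label{sec:remarks}

\begin{rmk}
Theorem~\ref{thm:general} contains the asphericity statements
of~\cite[Remark~10 and Addendum~12]{Fake}, including the one for the manifolds
$M^p_m$ of~\cite{AP}. It also allows higher multiplicity on both tori in a
product $P_i\x Q_j$, and on the two tori given by~\eqref{eq:ap}, cases not
treated in~\cite{Fake}. In all cases the two halves are blocks, so the
hypersurface $P\x\partial Q_1$ is $\pi_1$-injective by
Theorem~\ref{thm:whitehead}. Thus each of these fundamental groups contains
$\Z\x\pi_1(\Sigma_2)$, which extends the subgroup statement
of~\cite[Addendum~13]{Fake}.
\end{rmk}

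\begin{rmk}
Multiplicity zero has to be excluded. In either model, surger $a_1'\x c_1'$
with slope the push-off of $a_1'$, and take the other surgeries to be trivial.
The part of the torus $a_1'\x d_1'$ outside $\nu(a_1'\x c_1')$ is an annulus
whose boundary circles both have this slope. It caps off in the new
$T^2\x D^2$ to a sphere that meets the torus $b_1'\x c_1''$ transversally in
one point. This sphere is nonzero in homology, so the surgered manifold is not
aspherical.
\end{rmk}

\end{document}
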